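\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Statistical Multiresolution Estimation]{Statistical Multiresolution
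Estimation for Inverse Problems: A Short Proof of Consistency and Convergence
Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the theorems of Frick, Marnitz and
Munk on consistency and convergence rates of statistical multiresolution
estimators. The multiresolution statistic is compared with a semi-norm, and the
Bregman-divergence is estimated along the segment from the estimator to the true
solution. The proof needs neither convex duality nor a constraint qualification
nor Borell's inequality.

We also show that one hypothesis of the original consistency theorem is too
weak, and replace it by a condition that is necessary and sufficient. The
convergence rate is obtained with a non-random constant and for both orders of
the arguments in the Bregman-divergence.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

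Let $K:U\to V$ be a bounded linear operator between Hilbert spaces. We consider
the problem of recovering a solution $u^\dagger$ of the possibly ill-posed
equation
\begin{equation}\label{intro:eqn}
  Ku=g
\end{equation}
from the observation
\begin{equation}\label{intro:model}
  Y=Ku^\dagger+\sigma\eps .
\end{equation}
The number $\sigma>0$ is the noise level, and $\eps$ is Gaussian white noise: a
centred Gaussian process indexed by $V$ whose covariance is the inner product.

A \emph{statistical multiresolution estimator (SMRE)} is a solution of
\begin{equation}\label{intro:opt}
  \min_{u\in U}J(u)\quad\text{subject to}\quad
  T_N(\sigma^{-1}(Y-Ku))\leq q_N(\alpha).
\end{equation}
In this problem $J$ is a convex penalty, the statistic $T_N$ tests the residual
against the first $N$ elements of a dictionary $\Phi$, and $q_N(\alpha)$ is the
$(1-\alpha)$-quantile of $T_N(\eps)$.

Estimators of this kind were considered in nonparametric regression by
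Nemirovski \cite{Nem85} and by Davies, Kovac and Meise \cite{DKM09}. Frick,
Marnitz and Munk \cite{FMM} analysed them for general $K$, $J$ and $\Phi$. Their
main result has two parts: almost sure consistency in the Bregman-divergence
\cite[Thm.~3.6]{FMM}, and a convergence rate under a source condition
\cite[Thm.~3.8]{FMM}. Later work established nearly minimax rates for Sobolev
penalties \cite{GLM} and for total variation \cite{AM}; see \cite{HLM} for a
survey. In \cite{GLM,AM} the noise is controlled by a union bound, which is not
enough in the generality of \cite{FMM} (cf.\ Example \ref{ex:union}). The
deterministic counterpart of \eqref{intro:opt} is the residual method
\cite{BO04,GHS}. We know of no argument for the two general theorems other than
the original one.

That argument bounds the quantile by quoting Borell's inequality \cite{Bor75},
and obtains convergence of the values of $J$ by repeated extraction of
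subsequences. To pass to the Bregman-divergence, it shows that the statistic has
no atom at its quantile, deduces Slater's condition, and produces Lagrange
multipliers by Fenchel duality. The rate is then derived with the help of the
consistency theorem.

The proof given here has three steps.
\begin{enumerate}[(i)]
  \item $T_N$ is compared with a maximum semi-norm. The only tail estimate that
  is then needed concerns the maximum of a Gaussian vector, and we prove it in a
  few lines.
  \item If $u^\dagger$ is admissible in \eqref{intro:opt}, then so is the
  segment from an SMRE $\hat u$ to $u^\dagger$. Hence
  \[
    0\leq D_J(u^\dagger,\hat u)\leq J(u^\dagger)-J(\hat u).
  \]
  This replaces the whole of the duality argument.
  \item The right-hand side tends to zero by the intersection property of
  nested convex sets. Independently of this, a source condition bounds it, and
  the divergence in the opposite order, in a single estimate.
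\end{enumerate}
The tools are classical. The tail estimate in (i) uses the rotation argument of
Maurey and Pisier \cite{Pis86} (see also \cite{BV}), and multiresolution
semi-norms are basic in \cite{Nem85,GLM}. The inequality in (ii) is a form of
the Pythagorean inequality for Bregman projections \cite{Bre67,Csi75}. Nested
sublevel sets are used for the residual method in \cite{GHS}. The use of the
source condition goes back to \cite{BO04}, and we keep from \cite{FMM} the
Borel--Cantelli step, the boundedness argument and the splitting of the source
element. Our contribution is to show that these suffice, and to determine
exactly when consistency holds.

The last point matters because \cite[Thm.~3.6]{FMM} is not correct as printed.
Apart from two misprints (Remarks \ref{defs:rem} and \ref{gen:rem}), its
hypothesis $g\in\overline{\spa\Phi}$ does not imply consistency. We prove that
theorem in every case in which its conclusion is true. The rate theorem needs no
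additional hypothesis.

Section \ref{defs} fixes the notation. In Section \ref{gen} we describe the
estimator and state the two theorems. Section \ref{ex} discusses their
hypotheses by means of examples, and Appendix \ref{app} contains the complete
proofs.

\section{Basic Definitions}\label{defs}

The following is assumed throughout.

\begin{assumption}\label{defs:ass}
$U$ and $V$ are real Hilbert spaces, $K:U\to V$ is linear and bounded, and
$J:U\to\R\cup\set{\infty}$ is convex and lower semi-continuous with non-empty
domain $D(J)=\set{u: J(u)<\infty}$.
\end{assumption}

For $u,v\in D(J)$ the \emph{Bregman-divergence} is
\[
  D_J(v,u)=J(v)-J(u)-J'(u)(v-u),\quad\text{where}\quad
  J'(u)(w)=\lim_{h\to0^+}\frac{J(u+hw)-J(u)}{h}.
\]
The difference quotient is non-decreasing in $h$, so the limit exists in the
extended reals and $D_J(v,u)\geq0$. For $\xi\in U$ we also put
\[
  D_J^\xi(v,u)=J(v)-J(u)-\inner{\xi}{v-u}.
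\]
The \emph{sub-differential} $\partial J(u)$ consists of those $\xi$ for which
this expression is non-negative for all $v$.

\begin{remark}\label{defs:rem}
In \cite[Sec.~2]{FMM} the derivative in $D_J(v,u)$ is printed with base point
$v$. This would give $-\frac12\norm{v-u}^2$ for $J=\frac12\norm{\cdot}^2$. The
inequalities $0\leq D_J\leq D_J^\xi$, which are stated and used there, show that
the base point $u$ is intended.
\end{remark}

\begin{definition}
A solution $u^\dagger\in D(J)$ of \eqref{intro:eqn} is \emph{$J$-minimising} if
no solution has a smaller value of $J$. It satisfies the \emph{source condition}
with \emph{source element} $p^\dagger\in V$ if
$K^*p^\dagger\in\partial J(u^\dagger)$.
\end{definition}

From functional analysis we need only the \emph{intersection property}: a
decreasing sequence of non-empty, bounded, closed and convex subsets of a
Hilbert space has a common point. It holds because such sets are weakly compact.

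\section{The Estimation Scheme}\label{gen}

\subsection{The MR-Statistic and its Semi-norm}

Fix a dictionary
$\Phi=\set{\phi_1,\phi_2,\ldots}\subset\overline{\ran(K)}$ with
$0<\norm{\phi_n}\leq1$, and write $\phi_n^*=\phi_n/\norm{\phi_n}$. We work with
the class of statistics introduced in \cite[Def.~3.1]{FMM}.

\begin{definition}\label{gen:mr}
Let $L,c_1,c_2>0$ and $\sigma_0\in(0,1)$. Suppose that the functions
$t_N:[0,\infty)\times(0,1]\to\R$ have the following properties for all $N\in\N$
and $r\in(0,1]$.
\begin{enumerate}[(i)]
  \item $t_N(\cdot,r)$ is convex, non-decreasing and $L$-Lipschitz, and its
  smallest value $\lambda_N(r)=t_N(0,r)$ is negative.
  \item $t_N(s,r)\geq c_1s+c_2t_N(\sigma s,r)$ whenever $s\geq0$ and
  $0<\sigma<\sigma_0$.
\end{enumerate}
The associated \emph{multiresolution statistic (MR-statistic)} is
\[
  T_N(v)=\max_{1\leq n\leq N}
  t_N\bigl(\abs{\inner{v}{\phi_n^*}},\norm{\phi_n}\bigr).
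\]
\end{definition}

Put
\[
  \abs{v}_N=\max_{1\leq n\leq N}\abs{\inner{v}{\phi_n^*}}
  \quad\text{and}\quad
  \ell_N=-\min_{1\leq n\leq N}\lambda_N(\norm{\phi_n})>0 .
\]
Properties (i) and (ii) give $c_1s+c_2\lambda_N(r)\leq t_N(s,r)\leq Ls$, and
therefore
\begin{equation}\label{gen:compare}
  c_1\abs{v}_N-c_2\ell_N\leq T_N(v)\leq L\abs{v}_N .
\end{equation}
With the convention $\inner{\eps}{\phi}=\eps(\phi)$, these formulae also apply
to the noise and to residuals.

For $\alpha\in(0,1)$ let $q_N(\alpha)$ be the smallest $q$ with
$\Prob(T_N(\eps)>q)\leq\alpha$. An element $u\in U$ is \emph{admissible} if it
satisfies the constraint in \eqref{intro:opt}. The admissible elements form a
closed convex set. As in \cite[Ass.~3.4]{FMM} we require coercivity.

\begin{assumption}\label{gen:coerc}
For some $N_0\in\N$, each of the sets
\[
  \Lambda(c)=\set{u\in U:\ \abs{Ku}_{N_0}+J(u)\leq c},\qquad c\in\R,
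\]
is bounded.
\end{assumption}

\begin{remark}
Let $N\geq N_0$. By \eqref{gen:compare}, $\abs{Ku}_{N_0}$ is bounded on the
admissible set, so the admissible $u$ with $J(u)\leq b$ form a bounded set for
each $b\in\R$. Letting $b$ decrease to the infimum in \eqref{intro:opt}, we see
from the intersection property that an SMRE exists as soon as some element of
$D(J)$ is admissible. In the setting below this is almost surely so for all
large $k$, and the finitely many other indices play no role.
\end{remark}

\subsection{Consistency and Convergence Rates}

Let $\sigma_k>0$, $\alpha_k\in(0,1)$ and $N_k\geq N_0$ satisfy
\begin{equation}\label{gen:param}
  \sum_{k=1}^\infty\alpha_k<\infty,\qquad N_k\to\infty,\qquad
  \zeta_k:=\sigma_k\max\bigl(\ell_{N_k},\sqrt{-\log\alpha_k}\bigr)\to0 .
\end{equation}
We write $Y_k$ for the observation \eqref{intro:model} at noise level
$\sigma_k$, and $\hat u_k$ for any SMRE with parameters $\sigma_k$, $N_k$ and
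$\alpha_k$.

\begin{theorem}\label{gen:cons}
Let Assumptions \ref{defs:ass} and \ref{gen:coerc} and condition
\eqref{gen:param} hold, let $u^\dagger$ be a $J$-minimising solution of
\eqref{intro:eqn}, and suppose that $\sup_NT_N(\eps)<\infty$ almost surely. Then
there is a non-random constant $C$ such that
\begin{equation}\label{gen:image}
  \sup_k\norm{\hat u_k}<\infty\quad\text{and}\quad
  \limsup_{k\to\infty}\frac{\abs{K\hat u_k-Ku^\dagger}_{N_k}}{\zeta_k}\leq C
  \quad\text{a.s.}
\end{equation}
Moreover, one has
\begin{equation}\label{gen:conv}
  J(\hat u_k)\to J(u^\dagger)\quad\text{and}\quad
  D_J(u^\dagger,\hat u_k)\to0\quad\text{a.s.}
\end{equation}
if and only if
\begin{equation}\label{gen:ident}
  J(u)\geq J(u^\dagger)\quad\text{for all $u\in U$ with }Ku-g\perp\Phi .
\end{equation}
\end{theorem}

\begin{remark}\label{gen:rem}
\begin{enumerate}[(i)]
  \item If $\overline{\spa\Phi}=\overline{\ran(K)}$, then $Ku-g\perp\Phi$ means
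  $Ku=g$, and \eqref{gen:ident} is automatic.
  \item In \cite[Thm.~3.6]{FMM}, \eqref{gen:image} (with a finite upper limit)
  and \eqref{gen:conv} are asserted under the hypothesis
  $g\in\overline{\spa\Phi}$. It is used there to infer $Ku=g$ from
  $Ku-g\perp\Phi$, but it only shows that $g$ is the projection of $Ku$ onto
  $\overline{\spa\Phi}$. Example \ref{ex:span} is a counterexample.
  \item The definition of $\zeta_k$ in that theorem is printed with
  $-\ell_{N_k}$ in place of $\ell_{N_k}$. The sign in \eqref{gen:param} is the
  one used in the proofs and applications in \cite{FMM}. Example \ref{ex:sign}
  shows that it is needed.
\end{enumerate}
\end{remark}

For the rate we use the smoothness assumption of \cite[Ass.~3.7]{FMM}.

\begin{assumption}\label{gen:source}
The solution $u^\dagger$ satisfies the source condition with source element
$p^\dagger$, and there are real numbers $b_{n,N}$ with
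\[
  \err_N(p^\dagger):=\Bigl\|p^\dagger-\sum_{n=1}^Nb_{n,N}\phi_n^*\Bigr\|\to0
  \quad\text{and}\quad
  B:=\sup_N\sum_{n=1}^N\abs{b_{n,N}}<\infty .
\]
\end{assumption}

It does not matter which $J$-minimising solution is meant here, since
$D_J^{K^*p^\dagger}(u,u^\dagger)=J(u)-J(u^\dagger)-\inner{p^\dagger}{Ku-g}$ is
the same for all of them. The same formula shows that Assumption
\ref{gen:source} implies \eqref{gen:ident}, because
$p^\dagger\in\overline{\spa\Phi}$.

\begin{theorem}\label{gen:rates}
In addition to the hypotheses in the first sentence of Theorem \ref{gen:cons},
let Assumption \ref{gen:source} hold, and put
$\eta_k=\max(\zeta_k,\err_{N_k}(p^\dagger))$. Then there is a non-random
constant $C'$ such that, almost surely, for all large $k$,
\begin{equation}\label{gen:rate}
  D_J^{K^*p^\dagger}(\hat u_k,u^\dagger)+D_J(u^\dagger,\hat u_k)\leq C'\eta_k
  \quad\text{and}\quad
  \abs{K\hat u_k-Ku^\dagger}_{N_k}\leq C'\eta_k .
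\end{equation}
\end{theorem}

Both divergences are non-negative, so this contains \cite[Thm.~3.8]{FMM}. It
also gives a rate for the divergence in \eqref{gen:conv}.

\section{Applications and Examples}\label{ex}

Orthonormal bases of $\overline{\ran(K)}$ and the system of indicator functions
of dyadic cubes, which are treated in \cite[Sec.~4]{FMM}, are covered by Remark
\ref{gen:rem} (i). For these dictionaries consistency holds for every
$J$-minimising solution.

Our first two examples justify the changes to the original statement. In both,
$U=V=\ell^2$ with standard basis $e_1,e_2,\ldots$, the operator $K$ is the
identity, $\Phi$ is orthonormal, and
\[
  t_N(s,r)=s-2\sqrt{\log(N+1)},\qquad \sigma_k=1/k,\qquad \alpha_k=2^{-k}.
\]
Definition \ref{gen:mr} applies with $L=c_2=1$ and $c_1=\sigma_0=1/2$. Since
$\Prob(\abs{\eps(\phi_n)}>2\sqrt{\log(n+1)})\leq2(n+1)^{-2}$, the
Borel--Cantelli lemma gives $\sup_NT_N(\eps)<\infty$ almost surely. By the same
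lemma, $u^\dagger$ is almost surely admissible for all large $k$.

\begin{example}\label{ex:span}
Let $\phi_n=e_{n+1}$, $N_k=k$, $J(u)=\frac12\norm{u-e_1}^2$ and
$u^\dagger=g=0$. Assumption \ref{gen:coerc} and \eqref{gen:param} hold, and
$g\in\spa\Phi$. However, $e_1$ is admissible whenever $0$ is. Almost surely,
therefore, $\hat u_k=e_1$ for all large $k$, and
\[
  J(u^\dagger)-J(\hat u_k)=D_J(u^\dagger,\hat u_k)=\tfrac12 .
\]
\end{example}

\begin{example}\label{ex:sign}
Let $\phi_n=e_n$, $J(u)=\frac12\norm{u}^2$ and $u^\dagger=g=e_1$. The constraint
reads $k\abs{Y_k-u}_{N_k}\leq\tau_k$, where $\tau_k$ is the
$(1-\alpha_k)$-quantile of $\abs{\eps}_{N_k}$. Choose $N_k\geq k$ so large that
$\tau_k\geq2k$. If $u^\dagger$ is admissible and $\abs{\eps(e_1)}\leq k$, then
$0$ is admissible. Hence almost surely $\hat u_k=0$ for all large $k$. Yet with
the printed sign one would have $\zeta_k=\sigma_k\sqrt{-\log\alpha_k}\to0$.
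\end{example}

The last example explains why the tail estimate has to be independent of $N$.

\begin{example}\label{ex:union}
Let $K$ be the identity on $\R^2$, let $\phi_1,\phi_2,\ldots$ be distinct unit
vectors, and let $t_N(s,r)=s-1$. Then $\eps$ is a standard normal vector,
$T_N(\eps)\leq\norm{\eps}$ and $\ell_N=1$. So \eqref{gen:param} allows $N_k$ to
grow arbitrarily fast. A union bound would replace $\zeta_k$ by a quantity of
order $\sigma_k\sqrt{\log(N_k/\alpha_k)}$, which need not tend to zero.
\end{example}

\appendix

\section{Proofs}\label{app}

\subsection{Two basic estimates}

We begin with the tail estimate, proved by the method of Maurey and Pisier
\cite{Pis86}. The maximum norm on $\R^N$ is denoted by $\abs{\cdot}_\infty$.

\begin{lemma}\label{app:tail}
Let $X$ be a centred Gaussian vector in $\R^N$ whose components have variance
one. If $\Prob(\abs{X}_\infty\leq m)\geq1/2$, then
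\[
  \Prob(\abs{X}_\infty>m+t)\leq3e^{-t^2/\pi^2}\quad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$ and put
$X(\theta)=X\sin\theta+X'\cos\theta$. For fixed $\theta$, the vector $X(\theta)$
and its derivative $\dot X(\theta)$ are jointly Gaussian, uncorrelated and
distributed as $X$. In particular they are independent. Let $\nu$ be the first
index at which $\abs{X_n(\theta)}$ is maximal. It depends on $X(\theta)$ only,
so $Z(\theta)=\dot X_\nu(\theta)$ is standard normal.

The function $f(\theta)=\abs{X(\theta)}_\infty$ is the maximum of the smooth
functions $\pm X_n(\theta)$. It is Lipschitz, and where it is differentiable it
has the same derivative as each function attaining the maximum. Thus
$\abs{f'}=\abs{Z}$ almost everywhere, and Jensen's inequality gives
\[
  \exp\Bigl(\frac{(\abs{X}_\infty-\abs{X'}_\infty)^2}{\pi^2}\Bigr)
  =\exp\Bigl(\frac14\Bigl(\frac2\pi\int_0^{\pi/2}f'(\theta)\,d\theta\Bigr)^2\Bigr)
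  \leq\frac2\pi\int_0^{\pi/2}e^{Z(\theta)^2/4}\,d\theta .
\]
The right-hand side has expectation $\sqrt2$. By independence and Markov's
inequality,
\[
  \tfrac12\,\Prob(\abs{X}_\infty>m+t)
  \leq\Prob(\abs{X}_\infty>m+t,\ \abs{X'}_\infty\leq m)
  \leq\sqrt2\,e^{-t^2/\pi^2}.\qedhere
\]
\end{proof}

The next lemma contains everything that the two theorems have in common.

\begin{lemma}\label{app:basic}
Under the hypotheses in the first sentence of Theorem \ref{gen:cons} there are
non-random constants $C$ and $R$ such that, almost surely, for all large $k$,
the solution $u^\dagger$ is admissible and
\begin{gather}
  \abs{K\hat u_k-g}_{N_k}\leq C\zeta_k,\qquad
  \norm{\hat u_k-u^\dagger}\leq R,\label{app:size}\\
  0\leq D_J(u^\dagger,\hat u_k)\leq J(u^\dagger)-J(\hat u_k).\label{app:gap}
\end{gather}
\end{lemma}

\begin{proof}
Choose $a>0$ with $\Prob(\sup_NT_N(\eps)\leq a)\geq1/2$. By the first inequality
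in \eqref{gen:compare}, Lemma \ref{app:tail} applies to
$X=(\eps(\phi_n^*))_{n\leq N}$ with $m=(a+c_2\ell_N)/c_1$. By the second,
\[
  q_N(\alpha)\leq L\Bigl(\frac{a+c_2\ell_N}{c_1}
  +\pi\sqrt{\log(3/\alpha)}\Bigr).
\]
For large $k$ we have $\alpha_k\leq1/3$, hence $\sigma_k\leq\zeta_k$ and
$\sigma_kq_{N_k}(\alpha_k)\leq C_0\zeta_k$ with
$C_0=L((a+c_2)/c_1+\sqrt2\pi)$. By \eqref{gen:compare} again, every admissible
$u$ then satisfies
\begin{equation}\label{app:radius}
  \abs{Y_k-Ku}_{N_k}
  \leq\frac{\sigma_k}{c_1}\bigl(q_{N_k}(\alpha_k)+c_2\ell_{N_k}\bigr)
  \leq\frac C2\,\zeta_k,\qquad C:=\frac{2(C_0+c_2)}{c_1}.
\end{equation}

The solution $u^\dagger$ fails to be admissible with probability
$\Prob(T_{N_k}(\eps)>q_{N_k}(\alpha_k))\leq\alpha_k$. By the Borel--Cantelli
lemma it is almost surely admissible for all large $k$. For such $k$ we have
$J(\hat u_k)\leq J(u^\dagger)<\infty$. The segment from $\hat u_k$ to
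$u^\dagger$ is admissible and $\hat u_k$ minimises $J$ on it. So
$J'(\hat u_k)(u^\dagger-\hat u_k)\geq0$, which gives \eqref{app:gap}.

The first estimate in \eqref{app:size} follows from \eqref{app:radius}, applied
to $\hat u_k$ and to $u^\dagger$. Once $C\zeta_k\leq1$, both elements therefore
lie in $\Lambda(\abs{g}_{N_0}+1+J(u^\dagger))$, and we take for $R$ the diameter
of this set.
\end{proof}

\subsection{Proofs of the main results}

The rest is deterministic. We fix an outcome for which the conclusions of Lemma
\ref{app:basic} hold.

\begin{proof}[Proof of Theorem \ref{gen:cons}]
Assertion \eqref{gen:image} follows from \eqref{app:size}. Assume
\eqref{gen:ident} and let $b<J(u^\dagger)$. The sets
\[
  S_j=\set{u\in U:\ J(u)\leq b,\ \abs{Ku-g}_j\leq1/j},\qquad j\geq N_0,
\]
are closed, convex and decreasing, and they are bounded by Assumption
\ref{gen:coerc}. By \eqref{gen:ident} they have no common point, so some $S_j$
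is empty. For large $k$ we have $N_k\geq j$ and $C\zeta_k\leq1/j$, and then
\eqref{app:size} forces $J(\hat u_k)>b$. As $b<J(u^\dagger)$ was arbitrary,
\eqref{app:gap} yields both limits in \eqref{gen:conv}.

Conversely, suppose that $Ku-g\perp\Phi$ and $J(u)<J(u^\dagger)$. Then $u$ is
admissible whenever $u^\dagger$ is. So $J(\hat u_k)\leq J(u)<J(u^\dagger)$ for
all large $k$, and \eqref{gen:conv} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen:rates}]
Split $p^\dagger$ into $\sum_{n\leq N_k}b_{n,N_k}\phi_n^*$ and a remainder of
norm $\err_{N_k}(p^\dagger)$. For large $k$, \eqref{app:gap} and
\eqref{app:size} give
\begin{align*}
  D_J^{K^*p^\dagger}(\hat u_k,u^\dagger)+D_J(u^\dagger,\hat u_k)
  &\leq D_J^{K^*p^\dagger}(\hat u_k,u^\dagger)+J(u^\dagger)-J(\hat u_k)\\
  &=\inner{p^\dagger}{g-K\hat u_k}
  \leq BC\zeta_k+\norm{K}R\,\err_{N_k}(p^\dagger).
\end{align*}
Together with \eqref{app:size} this is \eqref{gen:rate}, with
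$C'=\max(C,BC+\norm{K}R)$.
\end{proof}

\end{document}
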